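\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\s{\sigma}
\newcommand{\st}[1]{\vspace{0.3cm}\noindent{\bf #1}}

\begin{document}

\begin{center}
{\large \bf FINITE-DIMENSIONAL QUOTIENTS OF BIGELOW'S ALGEBRA:
RELATION TO HECKE ALGEBRAS OF TYPE B}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bigelow's algebra $Z_n$ is a quotient of the group algebra of the braid group
which covers both the Hecke and the Birman--Murakami--Wenzl algebras. It is built
from a sequence of elements $X_2,\dots,X_n$. Bigelow asked whether $X_3$ vanishes
and which extra relations make $Z_n$ finite-dimensional. We show that no $X_k$
vanishes, and that a quotient of $Z_n$ is finite-dimensional if and only if the
generator $\s_1$ is algebraic in it. The proof rests on a factorization of the
defining relations through Jucys--Murphy elements. For generic parameters we also
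prove that the relations $\s_1X_2=tX_2$, $\s_1X_4=X_4$ give a semisimple algebra
of dimension $(2n-1)!!+\sum_{k=3}^n(k-1)^2\binom nk^2(n-k)!$, in which all $X_k$
survive, and we determine its irreducible representations.
\end{abstract}

\section{Introduction}

The Hecke algebra and the Birman--Murakami--Wenzl (BMW) algebra \cite{BW,Mu} are
finite-dimensional quotients of the group algebra of the braid group $B_n$. In them
the generators satisfy a quadratic and a cubic equation, respectively. A cubic
equation alone does not guarantee finiteness, since the group $B_n/(\s_1^3)$ is
infinite for $n\ge6$ \cite{Cox}. Other cubic quotients have been studied in
\cite{CM,MW,Mar}; the maximal quotient of \cite{Mar} is shown there to be
finite-dimensional for $n\le5$. Bigelow \cite{Big} proposed an algebra $Z_n$ in which
no polynomial equation is imposed on the generators. Its relations involve elements
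$X_2,\dots,X_n$. The condition $X_2=0$ gives the Hecke algebra, and the conditions
$X_3=0$, $\s_1X_2=tX_2$ give the BMW algebra. He asked whether $X_3=0$ in $Z_n$, and
which relations should be added to make $Z_n$ finite-dimensional (Questions 6 and 7
of the arXiv version). He also suggested the quotient by $X_4=0$ as a first case to
study. A related problem \cite[Sect.~6.3]{Oh} asks for a family of irreducible
representations of $B_n$ extending those of the BMW algebra.

We answer both questions, for all $n$ and over any field. All $X_k$ are nonzero,
and one polynomial equation for $\s_1$, of any degree, is necessary and sufficient
for finiteness. We then describe completely a generic quotient in which all $X_k$
remain nonzero.

Section 2 contains the presentation of $Z_n$. In Section 3 it is rewritten with the
help of Jucys--Murphy elements, and in Section 4 the resulting identities yield the
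finiteness criterion. In Section 5 we construct irreducible representations with
$X_k\ne0$ from modules over the Hecke algebra of type B. Section 6 shows that these,
together with the BMW representations, are all the irreducible representations of a
semisimple quotient of $Z_n$. The results are collected in Section 7.

\section{Definitions and notation}

Let $K$ be a field, $q\in K^*$, and let $\s_1,\dots,\s_{n-1}$ be the standard
generators of $B_n$. Empty products are equal to $1$. In the group algebra $KB_n$ put
$$
E_i=q\s_i^{-1}+1-q-\s_i=-\s_i^{-1}(\s_i-1)(\s_i+q)\ ,
$$
$$
a_k=\s_1\s_2\cdots\s_k\ ,\qquad b_k=\s_1^{-1}\s_2^{-1}\cdots\s_k^{-1}\ ,
$$
$$
X_2=E_1\ ,\qquad X_{k+1}=(q^kb_k-a_k)X_k\quad(2\le k\le n-1)\ .
$$
The algebra $Z_n$ is the quotient of $KB_n$ by the relations
\be\label{R2}
E_2X_2=(qb_2-a_2)X_2\ ,
\ee
\be\label{Rk}
(q^{k-1}\s_2^{-1}\cdots\s_k^{-1}-\s_2\cdots\s_k)X_k=(q^{k-1}b_k-a_k)X_k
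\quad(3\le k\le n-1)\ .
\ee
Here and below, elements and relations which need more than $n$ strands are omitted.
The relations of $Z_m$, $m<n$, are among those of $Z_n$. By conjugation they hold on
any $m$ consecutive strands.

The Jucys--Murphy elements of the braid group (see e.g. \cite[Sect.~4]{GIO}) are
$$
L_1=1\ ,\qquad L_{j+1}=\s_jL_j\s_j\ .
$$
They commute with each other. Moreover $L_j$ commutes with $\s_i$ for $i\ne j-1,j$,
and $L_jL_{j+1}$ commutes with $\s_j$. The half twist $\Delta_k$ of the first $k$
strands satisfies
$$
\Delta_{k+1}^{-1}=b_k\Delta_k^{-1}\ ,\qquad \Delta_k^2=L_2L_3\cdots L_k\ ,\qquad
\s_i\Delta_k=\Delta_k\s_{k-i}\quad(i<k)\ .
$$
Define
$$
z_k=E_1\prod_{j=3}^k(q^{j-1}-L_j)\ ,\qquad s_k=-q^{1-k}L_{k+1}\ ,
$$
so that $z_{k+1}=q^{k-1}(q+s_k)z_k$. For $2\le k\le n$ let $H_k\subset B_n$ be the
subgroup generated by
$$
\s_1\ ,\quad L_3,\dots,L_{k+1}\ ,\quad \s_{k+1},\dots,\s_{n-1}\ .
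$$
It commutes with $z_k$. For a left $Z_n$-module $V$ we write $Y_k=z_kV$. Thus
$Y_2\supset Y_3\supset\dots\supset Y_n$, and $Y_k$ is stable under $H_k$.

\section{Relations in terms of Jucys--Murphy elements}

\st{Proposition 1.} {\it One has $X_k=\Delta_k^{-1}z_k\s_1$. The relations
(\ref{R2}) and (\ref{Rk}) are equivalent, respectively, to
\be\label{r2}
E_2\,z_2=\s_1\s_2\,(qL_3^{-1}-1)\,z_2\ ,
\ee
\be\label{rk}
(\s_k-1)(\s_k-s_k)\,z_k=0\qquad(3\le k\le n-1)\ .
\ee}

\st{Proof.} We have $a_k=b_kL_{k+1}$, which gives (\ref{r2}). It also gives
$X_{k+1}=b_k(q^k-L_{k+1})X_k$. As $L_{k+1}$ commutes with $B_k$, the formula for
$X_k$ follows by induction. The difference of the two sides of (\ref{Rk}) equals
$$
(1-\s_1^{-1})(q^{k-1}\s_1b_k+b_kL_{k+1})X_k=
\Delta_{k+1}^{-1}(1-\s_k^{-1})(q^{k-1}\s_k+L_{k+1})\,z_k\s_1\ ,
$$
and removing invertible factors we get (\ref{rk}). $\bullet$

\vspace{0.3cm}
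Note that $s_k$ commutes with $z_k$ but not with $\s_k$. Written out, (\ref{rk}) reads
\be\label{sq}
\s_k^2\,z_k=\s_k(1+s_k)\,z_k-s_k\,z_k\ .
\ee

\st{Lemma 1.} {\it The following identities hold in $Z_n$:
\be\label{i1}
E_1\s_2\,z_2=(q-L_3)\s_1^{-1}z_2\ ,
\ee
\be\label{i2}
(L_3+\s_1)\,z_3=0\ ,
\ee
\be\label{i3}
(L_k-q^{k-1})\,\s_k\,z_k=(L_{k+1}-q^{k-1})\,z_k\qquad(3\le k\le n-1)\ .
\ee}

\st{Proof.} Multiply (\ref{r2}) by $\s_2\s_1$ on the left and by $\s_1^{-1}$ on the
right. Since $\s_2\s_1E_2=E_1\s_2\s_1$, we obtain (\ref{i1}).

Next, multiply (\ref{i1}) by $\s_1$ on the left and use
$\s_1^2\s_2=\s_2^{-1}L_3$. Multiply also (\ref{r2}) by $L_3$ on the right. The
results are
$$
\s_2^{-1}L_3z_2=\bigl(q\s_2+(1-q)\s_1\s_2+L_3-q\bigr)z_2\ ,
$$
$$
q\s_2^{-1}L_3z_2=\bigl(\s_2L_3+\s_1\s_2(q-L_3)+(q-1)L_3\bigr)z_2\ .
$$
Eliminating the left-hand sides gives $(\s_2-\s_1\s_2-1)(q^2-L_3)z_2=0$, that is,
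$\s_1\s_2z_3=(\s_2-1)z_3$. Using this twice, we find
$$
L_3z_3=\s_2\s_1(\s_2-1)z_3=(\s_1\s_2-\s_2)z_3\s_1=-\s_1z_3\ .
$$
Finally, (\ref{i3}) is (\ref{sq}) multiplied on the left by $q^{k-1}\s_k^{-1}$,
because $\s_k^{-1}L_{k+1}=L_k\s_k$. $\bullet$

\section{Finite-dimensional quotients}

The identities above allow us to pass from a stable subspace of $Y_k$ to one of
$Y_{k-1}$, and in the end to a submodule, by taking finitely many translates. For
$1\le i<j\le n$ introduce the shuffle braids
$$
w_{ij}=(\s_{i-1}\cdots\s_1)(\s_{j-1}\cdots\s_2)\ .
$$
Part 2 of the next lemma is an algebraic counterpart of the reduction of forks in
the Lawrence--Krammer representation \cite{Kr}.

\st{Lemma 2.} {\it Let $V$ be a $Z_n$-module and let $P\subset Y_k$ be a
finite-dimensional $H_k$-stable subspace.

1. If $k\ge3$, then $P'=\sum_{j=k}^n\s_{j-1}\cdots\s_kP$ is an $H_{k-1}$-stable
subspace of $Y_{k-1}$, and $(q^{k-1}-L_k)P'\subset P$.

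2. If $k=2$, then $N=\sum_{i<j}w_{ij}P$ is a submodule of $V$, and
\be\label{EN}
E_1N\subset P+\sum_{3\le i<j}w_{ij}E_3P\ .
\ee}

\st{Proof.} The spaces are finite-dimensional, so stability under a group element
implies stability under its inverse. For $i\ge k$ put $c_i=\s_{i-1}\cdots\s_k$ and
$d_i=\s_i\cdots\s_{k+1}$. Then $d_iP=P$, and the braid relations give
$\s_ic_id_i=c_id_i\s_k$. Hence
\be\label{cd}
c_id_iP=c_iP\ ,\qquad c_id_i\s_kP=c_{i+1}P\ ,\qquad \s_i^2c_iP=c_id_i\s_k^2P\ .
\ee

1. Clearly $P'\subset Y_{k-1}$. The elements $\s_1,L_3,\dots,L_{k-1}$ commute with
all $c_j$ and preserve $P$. For $j>k$ we have $c_j=d_{j-1}\s_k$, and $L_k$ commutes
with $d_{j-1}$. So (\ref{i3}) gives $(q^{k-1}-L_k)c_jP\subset P$; for $j=k$ this
inclusion is obvious. It remains to apply $\s_i$ with $i\ge k$. The product $\s_ic_j$
equals $c_j\s_i$ for $i>j$, equals $c_{j+1}$ for $i=j$, and equals $c_j\s_{i+1}$ for
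$i<j-1$. For $i=j-1$ it equals $\s_i^2c_i$, and $\s_i^2c_iP\subset c_iP+c_{i+1}P$ by
(\ref{sq}) and (\ref{cd}).

2. Put $T=P+\s_2P+\s_1\s_2P$. Multiplying (\ref{r2}) by $\s_2$ and (\ref{i1}) by
$\s_1$ on the left, we see that
\be\label{T}
\s_2^2P\subset T\ ,\qquad \s_1^2\s_2P\subset T\ .
\ee
Consider $\s_mw_{ij}$. If $m\notin\{i-1,i,j-1,j\}$, it equals $w_{ij}\s_l$ for some
$l\ge3$. If $m=i=j-1$, it equals $w_{ij}\s_1$. If $m=j$, it equals $w_{i,j+1}$, and
if $m=i<j-1$, it equals $w_{i+1,j}$. Two cases are left.

Let $m=j-1>i$. We have $c_md_m\s_1\s_2=w_{m,m+1}$, so by (\ref{cd}) and (\ref{T})
$$
\s_mw_{ij}P=\s_{i-1}\cdots\s_1\,c_md_m\s_2^2P\subset
w_{im}P+w_{i,m+1}P+w_{m,m+1}P\ .
$$
We used that $\s_1,\dots,\s_{m-2}$ preserve $w_{m,m+1}P$.

Let $m=i-1$. The braid $\gamma=w_{m,m+1}\s_{m+1}\cdots\s_3$ satisfies
$\gamma\s_1=\s_m\gamma$, $\gamma\s_2=\s_{m+1}\gamma$ and $\gamma P=w_{m,m+1}P$.
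Therefore, by (\ref{T}),
$$
\s_mw_{ij}P=\s_{j-1}\cdots\s_{m+2}\,\gamma\,\s_1^2\s_2P\subset
w_{m,m+1}P+w_{mj}P+w_{m+1,j}P\ .
$$
Thus $N$ is a submodule. For $j\ge3$ we have
$E_1w_{1j}=\s_{j-1}\cdots\s_3E_1\s_2$ and $w_{2j}=\s_1w_{1j}$. By (\ref{i1}), $E_1$
maps $w_{1j}P$ and $w_{2j}P$ into $P$. For $i\ge3$ we have $E_1w_{ij}=w_{ij}E_3$.
This proves (\ref{EN}). $\bullet$

\vspace{0.3cm}
We can now answer Question 7 of \cite{Big}.

\st{Proposition 2.} {\it Let $K$ be any field, $q\in K^*$ and $n\ge2$. A quotient of
$Z_n$ is finite-dimensional if and only if $f(\s_1)=0$ in it for some nonzero
polynomial $f$ over $K$. In particular, the relation $\s_1X_2=tX_2$, for any
$t\in K$, makes $Z_n$ finite-dimensional.}

\st{Proof.} The condition is obviously necessary. We prove by induction on $n$ that
$A=Z_n/(f(\s_1))$ is finite-dimensional; for $n=2$ this is clear. Let $V\ne0$ be any
$A$-module.

{\it Step 1: $L_k$ is algebraic on $Y_k$ for $k\ge3$.} For $k=3$ this follows from
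(\ref{i2}). By (\ref{rk}), $\s_k(\s_k-1)y=(\s_k-1)s_ky$ for all $y\in Y_k$. Since
$s_k$ preserves $Y_k$, we get
$$
(\s_k-1)f(s_k)y=f(\s_k)(\s_k-1)y=0\ .
$$
So $\s_k=1$ on the $L_k$-stable space $f(s_k)Y_k$, and there
$L_{k+1}=\s_kL_k\s_k=L_k$. If $g(L_k)=0$ on $Y_k$, it follows that
$g(L_{k+1})f(-q^{1-k}L_{k+1})=0$ on $Y_k\supset Y_{k+1}$.

{\it Step 2: $V$ has a nonzero finite-dimensional submodule.} If $Y_2=0$, then $V$ is
a module over the Hecke algebra, which has dimension $n!$. Otherwise take the largest
$k\le n$ with $Y_k\ne0$. If $k<n$, then $L_{k+1}=q^k$ on $Y_k$. The elements
$\s_1,L_3,\dots,L_k$ are algebraic on $Y_k$ and central in $H_k$. The elements
$\s_{k+1},\dots,\s_{n-1}$ generate a finite-dimensional subalgebra of $A$, by the
induction hypothesis for $n-k$ strands. Hence $KH_k$ acts on $Y_k$ through a
finite-dimensional algebra, and $Y_k$ contains a nonzero finite-dimensional
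$H_k$-stable subspace. Repeated use of Lemma 2 produces the required submodule.

{\it Step 3.} Let $S$ be the sum of all finite-dimensional left ideals of $A$, and
suppose that $S\ne A$. By Step 2 for $V=A/S$, there is $x\notin S$ such that the left
ideal $J=\{a: ax\in S\}$ has finite codimension.

Schreier's argument (cf. \cite{Lew}) shows that $J$ is finitely generated. Indeed,
write $A=W\oplus J$ with $1\in W$, and let $\pi$ be the projection onto $W$. Let
$J'\subset J$ be the left ideal generated by the elements
$\s_i^{\pm1}w-\pi(\s_i^{\pm1}w)$, with $w$ in a basis of $W$. Then $W+J'$ is a left
ideal containing $1$, so $J'=J$.

Therefore $Jx$ is a finitely generated submodule of $S$, and it is
finite-dimensional. So is $Ax/Jx$. Thus $x\in S$, a contradiction. Hence $1\in S$,
and $A$ is finite-dimensional. $\bullet$

\section{Representations with $X_k\ne0$}

From now on $K$ is algebraically closed of characteristic zero, the elements
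$q,t\in K$ are algebraically independent over $\mathbb Q$, and $p=-t$. Denote by
$A_n$ the quotient of $Z_n$ by
\be\label{extra}
\s_1X_2=tX_2\ ,\qquad \s_1X_4=X_4\ .
\ee
By Proposition 1 these relations mean $\s_1z_2=tz_2$ and $\s_3z_4=z_4$. In any
$A_n$-module, (\ref{i2}) gives
\be\label{ev}
\s_1=t\ \mbox{ on }Y_2\ ,\qquad L_3=p\ \mbox{ on }Y_3\ .
\ee
So $E_i$ and $z_3$ are nonzero multiples of idempotents, and the functor
$V\mapsto z_3V$ is exact.

The quotient $A_n/(z_3)$ is the BMW algebra \cite{Big}. In terms of
$\tau_i=q^{-1/2}\s_i$ and $e_i=E_i/(1-q)$, the relations (\ref{r2}) and $z_3=0$ take
the familiar form $e_2e_1=\tau_1\tau_2e_1=\tau_1^{-1}\tau_2^{-1}e_1$. This algebra is
semisimple of dimension $(2n-1)!!$ \cite{BW}. For $n\le2$ it is all of $A_n$, so we
assume $n\ge3$.

\st{Lemma 3.} {\it Let $V\ne0$ be a finite-dimensional $A_n$-module with
$E_1E_3V=0$. Suppose that $\Delta_n^2$ acts on $V$ by $p^kq^e$, with $k\ge3$ and
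$e\in\mathbb Z$. Then $z_3V\ne0$. If $z_3V$ is an irreducible $H_3$-module, then $V$
is irreducible.}

\st{Proof.} Let $K_0$ be the algebraic closure of $\mathbb Q(q)$ in $K$. In a module
over the Hecke algebra every braid has its eigenvalues in $K_0$. Hence $Y_2\ne0$. On
$Y_2$ the generators $\s_3,\dots,\s_{n-1}$ satisfy the Hecke relation. If $z_3V=0$,
then $L_3=q^2$ on $Y_2$. There $\Delta_n^2$ equals $t^2q^{2(n-2)}$ times the full
twist of the strands $3,\dots,n$, so its eigenvalue lies in $t^2K_0$. This is a
contradiction. Applying the first claim to each composition factor of $V$, we obtain
the second. $\bullet$

\vspace{0.3cm}
We recall some standard facts. The braid group $G_n$ of type B is generated by $B_n$
and an element $\Lambda$ which commutes with $\s_1\Lambda\s_1$ and with all $\s_i$,
$i\ge2$. It is a semidirect product $F_n\rtimes B_n$, where $F_n$ is free on
$$
g_1=\Lambda\ ,\qquad g_{i+1}=\s_ig_i\s_i^{-1}
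$$
(see \cite{CP}). The generator $\s_i$ commutes with $g_ig_{i+1}$ and with $g_j$ for
$j\ne i,i+1$. Put $\Lambda_j=g_jL_j=\s_{j-1}\cdots\s_1\Lambda\s_1\cdots\s_{j-1}$. The
product
\be\label{Th}
\Theta_m=\Lambda_1\cdots\Lambda_m=\Delta_m^2\,g_1\cdots g_m
\ee
is central in $G_m$.

The Hecke algebra ${\cal H}_n(a,b)$ of type B is the quotient of $KG_n$ by $E_i=0$
and $(\Lambda-a)(\Lambda-b)=0$, where $a,b\in K^*$. If $a/b$ is not an integer power
of $q$, it is semisimple, with the following irreducible modules $U(\mu,\lambda)$
\cite{AK}. They are labelled by pairs of Young diagrams with $|\mu|+|\lambda|=n$, and
have bases indexed by the standard tableaux of shape $(\mu,\lambda)$. If $j$ stands
in row $r$ and column $c$ of $\mu$ (resp. $\lambda$), then $\Lambda_j$ multiplies the
basis vector by
\be\label{cont}
a\,q^{\,j-1+r-c}\qquad(\mbox{resp. } b\,q^{\,j-1+r-c})\ .
\ee
These eigenvalues determine the tableau. If $j$ and $j+1$ are in the same row (resp.
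column) of one diagram, then $\s_j$ multiplies the basis vector by $1$ (resp. $-q$).
We write $f^\lambda$ for the number of standard tableaux of shape $\lambda$.

Fix $3\le k\le n$ and a diagram $\lambda$ with $n-k$ boxes. Let $\mu=(k)$ be a single
row, and let $U=U(\mu,\lambda)$ be the module over ${\cal H}_n(p,1)$. The group $G_n$
acts on the cocycles
$$
\phi:F_n\to U\ ,\qquad \phi(gh)=\phi(g)+g\phi(h)\ ,
$$
by $(b\phi)(g)=b\,\phi(b^{-1}gb)$. Let $\widetilde M$ consist of the cocycles with
$\phi(g)\in(g-1)U$ for $g=g_1,\dots,g_n$. The same condition then holds for all
conjugates of the $g_i$, so $\widetilde M$ is a $B_n$-module. It contains the
coboundaries $g\mapsto(g-1)u$. We denote the quotient by the coboundaries by
$M(k,\lambda)\subset H^1(F_n,U)$. This is a version of the Long--Moody construction
\cite{Lo,BT} and of the middle convolution of Katz \cite{Ka}.

\st{Proposition 3.} {\it $M(k,\lambda)$ is an irreducible $A_n$-module of dimension
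$(k-1)\binom nk f^\lambda$. The element $X_j$ acts on it nontrivially if and only if
$j\le k$. Under the action of $L_4,\s_4,\dots,\s_{n-1}$, the space $z_3M(k,\lambda)$
is the module $U((k-3),\lambda)$ over ${\cal H}_{n-3}(p,q^3)$.}

\st{Proof.} Let $U_j\subset U$ be spanned by the tableaux with $1,\dots,j$ in $\mu$.
A basis vector of $U_j$ is of one of two kinds:
\be\label{two}
\Lambda_{j+1}=p\ \mbox{ and }\ \s_j=1\ ,\qquad\mbox{or}\qquad\Lambda_{j+1}=q^j\ .
\ee

{\it The space $E_1\widetilde M$.} Let $Y\subset\widetilde M$ be defined by
$\phi(g_1g_2)=0$ and $\phi(g_j)=0$ for $j\ge3$. If $g$ commutes with $\s_1$, then
$(E_1\phi)(g)=E_1(\phi(g))=0$. Hence $E_1\widetilde M\subset Y$.

An element $\phi_u$ of $Y$ is determined by $u=\phi_u(g_2)$, since
$\phi_u(g_1)=-g_1u$. As $(g_i-1)U$ is the $p$-eigenspace of $g_i$, the conditions on
$u$ are $g_1u=g_2u=pu$. They hold on $U_2$. Conversely, they imply that $\Lambda=p$
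on the $\s_1$-stable span of $u$ and $\s_1^{-1}u$. There $\Lambda_2=p\s_1^2$ does not
have the eigenvalue $q$, so $u\in U_2$ by (\ref{two}). Thus
$Y=\{\phi_u:u\in U_2\}$.

The space $Y$ is $\s_1$-stable, and $(\s_1\phi_u)(g_2)=\s_1\phi_u(g_1)=-pu$. So
$\s_1=t$ on $Y$, and $E_1\widetilde M=Y$. In particular $H_2$ preserves $Y$, and its
action is found by evaluation at $g_2$. For $m\ge2$ and $h=g_1\cdots g_m$ we have
$\phi_u(h)=0$, and (\ref{Th}) gives
$$
(\Delta_m^2\phi_u)(g_2)=\Delta_m^2\,\phi_u(hg_2h^{-1})=\Delta_m^2hu=\Theta_mu\ .
$$
Consequently
\be\label{act}
L_j\phi_u=\phi_{\Lambda_ju}\ ,\qquad \s_j\phi_u=\phi_{\s_ju}\qquad(j\ge3)\ .
\ee
By (\ref{two}) and (\ref{act}), $z_j\widetilde M=\{\phi_u:u\in U_j\}$ and
$E_3E_1\widetilde M=0$.

{\it The relations.} The relations (\ref{extra}) are now clear. The relation
(\ref{rk}) with index $j$ holds for both kinds of vectors in (\ref{two}): for the
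first $\s_j=1$, and for the second $s_j=-q$, so it is the Hecke relation.

Both sides of (\ref{r2}) take values in $E_2\widetilde M=\s_1\s_2Y$. Since
$(\s_1\s_2\phi_v)(g_3)=\s_1\s_2v$, it suffices to compare their values at $g_3$. We
have $\phi_u(g_3)=0$, $(\s_2\phi_u)(g_3)=\s_2u$ and
$$
(\s_2^{-1}\phi_u)(g_3)=\s_2^{-1}\phi_u(g_3^{-1}g_2g_3)=\s_2^{-1}g_3^{-1}u
=\s_1^2\s_2\Lambda_3^{-1}u\ .
$$
So (\ref{r2}) reduces to
$$
(\s_1-1)(q\s_1\s_2\Lambda_3^{-1}+\s_2)\,u=0\qquad(u\in U_2)\ .
$$
If $\Lambda_3u=pu$, this holds because $\s_1$ and $\s_2$ fix $u$. If
$\Lambda_3u=q^2u$, it follows from $(\s_1-1)(\s_1+q)=0$. Thus $\widetilde M$ and
$M(k,\lambda)$ are $A_n$-modules.

{\it Dimension and irreducibility.} Since $F_n$ is free,
$\dim\widetilde M=n\dim U_1=k\dim U$, and $\dim U=\binom nkf^\lambda$. The
$F_n$-invariants form a proper submodule of $U$, so they vanish. Hence the
coboundaries form a $B_n$-module isomorphic to $U$, which gives the dimension.

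By (\ref{two}) and (\ref{act}), $z_j$ acts on $\widetilde M$ as a nonzero multiple of
a projector, and it kills the coboundaries. Hence $z_jM(k,\lambda)\cong U_j$, which
is nonzero exactly for $j\le k$. Formula (\ref{cont}) identifies $U_3$ with
$U((k-3),\lambda)$. Finally, $F_n$ acts trivially on $H^1(F_n,U)$. So $\Delta_n^2$
acts on $M(k,\lambda)$ by the scalar $\Theta_n$, which has the form $p^kq^e$ by
(\ref{cont}). Lemma 3 shows that $M(k,\lambda)$ is irreducible. $\bullet$

\vspace{0.3cm}
The case $k=n$, which is the Burau representation with parameter $p$, answers
Question 6 of \cite{Big}.

\st{Corollary.} {\it Over any field $F$ and for any $q\in F^*$, the elements
$X_2,\dots,X_n$ are nonzero in $Z_n$, and $Z_n$ is infinite-dimensional.}

\st{Proof.} Work over $F(t)$, and take the one-dimensional module $U$ with $\s_i=1$,
$\Lambda=p$. Then $U_j=U$ for all $j$, only the first kind in (\ref{two}) occurs, and
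the verification of the relations on $\widetilde M$ needs no assumption on $F$ or
$q$. The element $z_j$ multiplies $\phi_u$ by
$$
(qt^{-1}+1-q-t)\prod_{i=3}^j(q^{i-1}+t)\ne0\ .
$$
The eigenvalue $t$ of $\s_1$ is transcendental over $F$, so $\s_1$ is not algebraic
in $Z_n$. $\bullet$

\section{A semisimple quotient}

\st{Proposition 4.} {\it The algebra $A_n$ is semisimple. Its irreducible modules are
those of the BMW algebra and the pairwise non-isomorphic modules $M(k,\lambda)$,
$3\le k\le n$, $|\lambda|=n-k$. Consequently
\be\label{dim}
\dim A_n=(2n-1)!!+\sum_{k=3}^n(k-1)^2\binom nk^2(n-k)!\ .
\ee}

\st{Proof.} By Proposition 2, $A_n$ is finite-dimensional. Let $V$ be a
finite-dimensional $A_n$-module.

{\it Step 1: the $H_3$-module $Y_3$.} For $y\in Y_3$ the vector $(q+s_3)y$ lies in
$Y_4$, where $\s_3=1$. By (\ref{rk}),
$$
E_3y=-\s_3^{-1}(\s_3-1)(q+s_3)y=0\ .
$$
By (\ref{ev}), the eigenvalues of $L_3$ on $Y_2$ are among $q^2$ and $p$. So
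(\ref{r2}) shows that $E_2$ is injective on $E_1V$. Conjugating by $\Delta_5$, we see
that $E_3$ is injective on $E_4V$. But $E_3$ kills $E_4Y_3\subset Y_3$. Therefore
\be\label{Hk}
E_3Y_3=E_4Y_3=0\ ,
\ee
and by conjugation in $H_3$ we have $E_jY_3=0$ for all $j\ge4$.

On $Y_4$ we have $L_4=\s_3L_3\s_3=p$, so $(L_4-p)(L_4-q^3)=0$ on $Y_3$. Thus
$L_4,\s_4,\dots,\s_{n-1}$ make $Y_3$ a module over the semisimple algebra
${\cal H}_{n-3}(p,q^3)$. If a summand $U(\mu,\lambda)$ had at least two rows in
$\mu$, it would contain a vector with $L_4=p$, $\s_4=-q$ and $s_4=-p/q$. This vector
lies in $Y_4$ and violates (\ref{rk}). So $Y_3$ is a direct sum of modules
$U((k-3),\lambda)$, $3\le k\le n$.

{\it Step 2: an irreducible summand $P\cong U((k-3),\lambda)$ of $Y_3$ generates a
copy of $M(k,\lambda)$.} By Lemma 2, the submodule generated by $P$ is
$$
N=\sum_{i<j}w_{ij}P'\ ,\qquad P'=\sum_{j=3}^n\s_{j-1}\cdots\s_3P\ .
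$$
For $j\ge5$ we have $E_3\s_{j-1}\cdots\s_3=\s_{j-1}\cdots\s_3E_4$, so $E_3P'=0$ by
(\ref{Hk}). Then (\ref{EN}) gives $E_1N\subset P'$. Hence $E_1E_3N=0$ and
$z_3N\subset(q^2-L_3)P'\subset P$, so $z_3N=P$. The central element
$\Delta_n^2=\s_1^2L_3L_4\cdots L_n$ acts on $P$, and therefore on $N$, by a scalar
$p^kq^e$. By Lemma 3, $N$ is irreducible.

Apply this to the module $V\oplus M(k,\lambda)$ and to the graph of an isomorphism
$P\cong z_3M(k,\lambda)$. The graph generates an irreducible module which maps onto
both $N$ and $M(k,\lambda)$. So $N\cong M(k,\lambda)$. This gives the list of
irreducible modules. The modules $M(k,\lambda)$ are distinguished by the
$H_3$-modules $z_3M(k,\lambda)$.

{\it Step 3: every extension $0\to S'\to V\to S\to0$ of irreducible modules splits.}
If $z_3S\ne0$, choose an irreducible summand of $Y_3$ with nonzero image in $S$. By
Step 2 it generates a complement to $S'$. If $z_3S=z_3S'=0$, then $V$ is a module
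over the BMW algebra, which is semisimple.

There remains the case $z_3S=0$, $S'=M(k,\lambda)$. We may assume that $\Delta_n^2$
has the same eigenvalue on $S$ and $S'$, since otherwise its eigenspaces split $V$.
Lemma 3 then forces $n\ge4$ and $E_1E_3S\ne0$. Put $Q=E_1E_3V$. Since $E_1E_3S'=0$,
the space $Q$ maps isomorphically onto $E_1E_3S$.

The element $L_3L_4$ commutes with $\s_1$ and $\s_3$. On $E_1S$ we have $L_3=q^2$ and
$L_4=q^2\s_3^2$, so $L_3L_4=q^4t^2$ on $Q$. On $Y_3$ its eigenvalues are among $p^2$
and $pq^3$. As $(q^2-L_3)Q\subset Y_3$, we conclude that $L_3=q^2$ on $Q$.

Let $P\subset Y_2$ be generated by $Q$ under $\s_3,\dots,\s_{n-1}$. Part 2 of Lemma
2, applied to the strands $3,\dots,n$ and to $Q\subset E_3V$, gives
$$
P=\sum_{3\le i<j}w'_{ij}Q\ ,\qquad w'_{ij}=(\s_{i-1}\cdots\s_3)(\s_{j-1}\cdots\s_4)\ .
$$
Each $w'_{ij}$ has the form $\beta$ or $\beta\s_3\s_4$, where $\beta$ is a word in
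$\s_4,\dots,\s_{n-1}$ and so commutes with $L_3$. Furthermore, by (\ref{Hk}),
$$
(q^2-L_3)\s_3\s_4Q\subset(q^2-L_3)E_1E_4V=E_4Y_3=0\ .
$$
Hence $L_3=q^2$ on $P$, and $P$ is $H_2$-stable.

By Lemma 2, $N=\sum_{i<j}w_{ij}P$ is a nonzero submodule. We have $E_3P\subset Q$,
and $w_{ij}=w'_{ij}w_{34}$ for $i\ge3$. Conjugation by $w_{34}$ interchanges $\s_1$
and $\s_3$, so $w_{34}Q=Q$. Now (\ref{EN}) gives $E_1N\subset P$, whence $z_3N=0$.
Therefore $N\cap S'=0$ and $V=N\oplus S'$.

Thus $A_n$ is semisimple. Formula (\ref{dim}) follows from Proposition 3 and
$\sum_\lambda(f^\lambda)^2=(n-k)!$. $\bullet$

\st{Remark.} For $n=1,\dots,6$ formula (\ref{dim}) gives
$1,\,3,\,19,\,178,\,1986,\,24646$. By Proposition 3, the additional relation
$X_{m+1}=0$, $m\ge2$, removes exactly the terms with $k>m$. Since $X_4=0$ implies the
second relation in (\ref{extra}), this covers the case singled out in \cite{Big}.
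The quotient of $Z_n$ by $\s_1X_2=tX_2$ and $X_4=0$ is semisimple of dimension
$$
(2n-1)!!+4\binom n3^2(n-3)!\ .
$$

\section{Conclusion}

We have written the elements $X_k$ as products of commuting factors and the relations
of $Z_n$ in the form (\ref{r2}), (\ref{rk}). These identities reduce the study of a
module to the last nonzero space in the chain $z_2V\supset z_3V\supset\cdots$. As a
result, over any field, the finite-dimensional quotients of $Z_n$ are exactly those
in which $\s_1$ is algebraic. The algebra $Z_n$ itself is infinite-dimensional, and
none of the $X_k$ vanishes in it.

For generic $q$ and $t$, the two relations (\ref{extra}) define a semisimple algebra
$A_n$. Its quotients by $X_2,X_3,\dots,X_n$ form a chain which begins with the Hecke
and BMW algebras. Every later member adds the representations $M(k,\lambda)$ for one
value of $k$.

The quotient by the first relation in (\ref{extra}) alone is finite-dimensional by
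Proposition 2, but we have not computed its dimension. Nor have we treated the
structure of $A_n$ at special values of $q$ and $t$, or the Markov traces on these
algebras.

\end{document}
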